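\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\W}{W_k^{2n-1}}
\newcommand{\lcan}{\lambda_{\mathrm{can}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[Polar decomposition and open books]{Polar decomposition and open books
  on Brieskorn manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Van Koert and Niederkr\"uger showed that the contact structure of the
  Brieskorn manifold $\W$ is supported by an open book with page
  $T^*S^{n-1}$ and a $k$-fold right-handed Dehn twist as monodromy. We give a
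  short proof, based on the polar decomposition of real $n\times 2$ matrices.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Giroux's ICM address \cite{Giroux} relates contact structures to open books.
The constructive half of this relation starts from a Stein domain $P$ and a
symplectomorphism supported in its interior. The mapping torus carries a
contact form, and attaching $D^2\times\partial P$ turns it into a closed
contact manifold. Van Koert and Niederkr\"uger \cite{KN} identified the outcome
for $P=T^*S^{n-1}$ and the $k$-fold right-handed Dehn twist. It is the
Brieskorn manifold $\W$, so the examples obtained include the contact spheres
of Ustilovsky \cite{Ustilovsky}.

Their proof passes through an auxiliary mapping torus and composes three maps:
a parametrization of the complement of the binding, a twist whose effect on the
contact form is found by a trigonometric computation, and a rescaling obtained
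from an ansatz. The binding is treated separately, using its symplectic normal
bundle and a neighborhood theorem. There is also a less direct route. Contact
branched covers and Gray stability reduce the question to the case $k=1$
\cite{ON}, and that case is worked out with ideal Liouville domains in the
appendix of \cite{LMN}. See \cite{CDK} for related results on fibered twists
and \cite{KK} for a survey.

The proof given here starts at the binding and uses one chart and one map.
Regard $(z_1,\dots,z_n)$ as a real $n\times2$ matrix. The equations of $\W$
prescribe its Gram matrix as a function of $z_0$. Polar decomposition therefore
identifies the dense open set $\{|z_0|<1\}$ with the product of a disk and the
binding, and in this chart the contact form already has the standard shape
\eqref{normal}. The contactomorphism is the single formula \eqref{C}, and its
pull-back is computed in one line. The same chart verifies that the open book
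is supporting. It also shows that the binding is attached in the standard way,
a point that is left implicit in \cite{KN}.

Several ingredients are borrowed. The phase $e^{\pi ikt}$, the angle $tf$ and
the function $H$ used below all occur in \cite{KN}, and the three maps of that
paper compose to \eqref{C}. What is simplified is the construction and
verification of this map, and no result of \cite{KN} is assumed. The study of
$O(n)$-manifolds through their orbit spaces and Gram matrices is classical
\cite{HM,Davis}. Our chart is the analogue for $\W$ of Seidel's trivialization
of $z\mapsto z_1^2+\dots+z_n^2$ away from the vanishing cycles
\cite[Section~1.2]{Seidel}.

\section{Notation \& Definitions}

Throughout, $n\ge2$ and $k\ge1$ are integers and $D^2\subset\C$ is the open
unit disk. A dot denotes the standard bilinear product on $\R^n$ or $\C^n$.

\subsection{Open books}

We use the terminology of \cite{Giroux}.

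\begin{defi}
  Let $B$ be a submanifold of codimension $2$ in a closed manifold $M$, and let
  $\theta\colon M-B\to S^1$ be a fiber bundle. The pair $(B,\theta)$ is an
  \textbf{open book} if $B$ has a tubular neighborhood $D^2\times B$ on which
  $\theta$ is the angular coordinate of $D^2$. One calls $B$ the
  \textbf{binding} and the fibers of $\theta$ the \textbf{pages}.
\end{defi}

\begin{defi}\label{adapted}
  A contact form $\alpha$ on $M$ is \textbf{adapted} to $(B,\theta)$, and
  $\ker\alpha$ is \textbf{supported} by $(B,\theta)$, if
  \begin{enumerate}
  \item[(i)] $\alpha$ restricts to a contact form on $B$,
  \item[(ii)] $d\alpha$ restricts to a symplectic form on each page, and
  \item[(iii)] $\alpha$ orients $B$ as the boundary of each page, the page
    being oriented by $d\alpha$.
  \end{enumerate}
\end{defi}

\subsection{Dehn twists}\label{twists}

For a complex vector $z=x+iy$ put
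$\eta(z)=\im(\bar z\cdot dz)=x\cdot dy-y\cdot dx$. If $\phi$ is a real
function, the product rule gives
\begin{equation}\label{phase}
  \eta(e^{i\phi}z)=\eta(z)+|z|^2\,d\phi .
\end{equation}

Let $T^*S^{n-1}=\{(q,p)\in\R^n\times\R^n : |q|=1,\ q\cdot p=0\}$, with
$\lcan=p\cdot dq$. We write its unit sphere bundle as
\[
  V=\{w=u+iq : u,q\in\R^n \text{ orthonormal}\}
   =\{w\in\C^n : w\cdot w=0,\ |w|^2=2\},
\]
and denote its canonical contact form by $\gamma=u\cdot dq=\frac12\eta(w)$.
Multiplication by $e^{i\phi}$ is the geodesic flow on $V$. By \eqref{phase},
\begin{equation}\label{flow}
  \text{the substitution } w\mapsto e^{i\phi}w
  \text{ changes $\gamma$ into } \gamma+d\phi .
\end{equation}
Away from the zero section we use the coordinates $s=|p|>0$ and
$w=p/|p|+iq\in V$, in which $\lcan=s\gamma$.

Choose a smooth nondecreasing function $f$ on $[0,\infty)$ that vanishes near
$0$ and equals $\pi k$ for large $s$. Put
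\[
  H(s)=1+\int_0^s f(\sigma)\,d\sigma,\qquad
  h(s)=H(s)-sf(s)=1-\int_0^s\sigma f'(\sigma)\,d\sigma .
\]
As in \cite{KN} we require $h>0$. This holds, for example, when $f'$ is
supported in $[0,1/(2\pi k)]$.

\begin{defi}
  The \textbf{$k$-fold right-handed Dehn twist} is the map
  \[
    \tau_k(s,w)=\bigl(s,\,e^{i(\pi k+f(s))}w\bigr),
  \]
  extended by $(-1)^k\id$ over the zero section. It is the identity for large
  $s$.
\end{defi}

The mapping torus $T_k$ is the quotient of $\R\times T^*S^{n-1}$ by
$(t;q,p)\sim(t+1;\tau_k(q,p))$. The contact form of Giroux and Mohsen on $T_k$,
as given in \cite{KN}, is
\begin{equation}\label{beta}
  \beta_k=h\,dt-ts\,df+\lcan=H\,dt+s\bigl(\gamma-d(tf)\bigr).
\end{equation}
The first expression is the pull-back of $dt+\lcan$ under the diffeomorphism
$(t;q,p)\mapsto(h(s)t;q,p)$, so $\beta_k$ is contact. The second expression and
\eqref{flow} show that it descends to $T_k$.

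\begin{remark}
  These are the sign conventions of \cite{KN}. In \cite{Seidel} both the twist
  and the direction of the identification are reversed, which gives the same
  mapping torus.
\end{remark}

\section{The open book on $\W$}

Write points of $\C^{n+1}$ as $(z_0,z)$ with $z\in\C^n$. The
\textbf{Brieskorn manifold}
\[
  \W=\{(z_0,z) : z_0^k+z\cdot z=0,\ |z_0|^2+|z|^2=2\}
\]
is a closed manifold of dimension $2n-1$, and
$\alpha_k=k\,\eta(z_0)+2\,\eta(z)$ is a contact form on it \cite{LM}. Let
$B=\W\cap\{z_0=0\}=\{0\}\times V$ and $\theta=z_0/|z_0|$.

\begin{theorem}[van Koert--Niederkr\"uger]
  The contact structure $\ker\alpha_k$ is supported by an open book with page
  $T^*S^{n-1}$ and monodromy $\tau_k$. More precisely, for every $f$ as in
  Section~\ref{twists} the following hold.
  \begin{enumerate}
  \item[(a)] There is a diffeomorphism $C\colon T_k\to\W-B$ with
    $\theta\circ C=e^{2\pi it}$ and $C^*\alpha_k=\frac{4\pi k}{H}\,\beta_k$.
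  \item[(b)] In a tubular neighborhood $D^2\times V$ of $B$, and for large $s$,
    this map is the standard gluing
    $(t;s,w)\mapsto\bigl(r(s)e^{2\pi it},w\bigr)$, where $r(s)$ decreases to $0$.
  \item[(c)] The pair $(B,\theta)$ is an open book, and $\alpha_k$ is adapted
    to it.
  \end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{The binding}\label{binding}

If $z_0=re^{2\pi it}$ with $r\ge0$ and $z=e^{\pi ikt}(x+iy)$, the equations of
$\W$ read
\begin{equation}\label{axes}
  x\cdot y=0,\qquad
  |x|^2=a^2:=\tfrac12(2-r^2-r^k),\qquad
  |y|^2=b^2:=\tfrac12(2-r^2+r^k).
\end{equation}
In particular $r\le1$. We take $a,b\ge0$. Then $b>0$ on $[0,1]$, while $a$
vanishes only at $r=1$.

Now regard $z$ as the real $n\times2$ matrix with columns $\re z$ and $\im z$,
so that $V=\{w : w^Tw=I\}$. Prescribing $|z|^2$ and $z\cdot z$ is the same as
prescribing the three entries of $z^Tz$. Thus $\W$ is given by
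\[
  z^Tz=G(z_0):=\frac12
  \begin{pmatrix}
    2-|z_0|^2-\re z_0^k & -\im z_0^k\\
    -\im z_0^k & 2-|z_0|^2+\re z_0^k
  \end{pmatrix}.
\]
Multiplication by $e^{\pi ikt}$ is right multiplication by a rotation matrix
$R$, and \eqref{axes} says that $G=R^T\diag(a^2,b^2)R$. So $G$ is positive
definite on $D^2$, and its positive square root is smooth there. Hence
\[
  \Gamma\colon D^2\times V\longrightarrow\W\cap\{|z_0|<1\},\qquad
  \Gamma(z_0,w)=\bigl(z_0,\,w\,G(z_0)^{1/2}\bigr)
\]
is a diffeomorphism, with inverse given by $w=z\,G(z_0)^{-1/2}$. Since $G(0)=I$,
it is a tubular neighborhood of $B$, and $\theta$ is the angular coordinate in
it.

The identity $wR\,G^{1/2}=w\diag(a,b)R$ means that, for $w=u+iq$,
\begin{equation}\label{svd}
  \Gamma\bigl(re^{2\pi it},\,e^{\pi ikt}w\bigr)
  =\bigl(re^{2\pi it},\,e^{\pi ikt}(au+ibq)\bigr).
\end{equation}
By \eqref{phase} and $u\cdot q=0$, the right-hand side pulls $\alpha_k$ back to
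\[
  2\pi k\,(r^2+a^2+b^2)\,dt+2\,\eta(au+ibq)=4\pi k\,dt+4ab\,\gamma .
\]
Replace $w$ by $e^{-\pi ikt}w$ and apply \eqref{flow}. For $0<r<1$ this gives
the normal form
\begin{equation}\label{normal}
  \tfrac14\,\Gamma^*\alpha_k=m\,\gamma+\pi k\,(1-m)\,dt,\qquad
  m(r):=ab=\tfrac12\sqrt{(2-r^2)^2-r^{2k}} .
\end{equation}
We have $m(0)=1$, $m(1)=0$, and $(m^2)'=-r(2-r^2)-\frac k2r^{2k-1}<0$ on
$(0,1]$. Therefore $r\in(0,1]$ is a smooth decreasing function of
$m^2\in[0,1)$.

\subsection{The pages}\label{pages}

The function $\pi ks/H(s)$ has derivative $\pi kh/H^2>0$ and increases from $0$
to $1$, because $H(s)/s\to\pi k$. So the equation
\[
  m\bigl(r(s)\bigr)=\pi ks/H(s)
\]
defines a decreasing bijection $r\colon[0,\infty)\to(0,1]$. As $H=1$ near $0$,
the square of the right-hand side is smooth on $T^*S^{n-1}$, and hence so is
$r$. For $s>0$ define
\begin{equation}\label{C}
  C(t;s,w)=\Gamma\bigl(r(s)\,e^{2\pi it},\ e^{it(\pi k-f(s))}\,w\bigr).
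\end{equation}
Passing from $(t;s,w)$ to $(t+1;\tau_k(s,w))$ changes the phase in front of $w$
by $(\pi k-f)+(\pi k+f)=2\pi k$, so $C$ descends to the mapping torus. By
\eqref{normal}, \eqref{flow} and \eqref{beta},
\[
  \tfrac14\,C^*\alpha_k
  =m\bigl(\gamma+\pi k\,dt-d(tf)\bigr)+\pi k(1-m)\,dt
  =\pi k\,dt+\frac{\pi ks}{H}\bigl(\gamma-d(tf)\bigr)
  =\frac{\pi k}{H}\,\beta_k .
\]

Near the zero section we have $f=0$ and $ab=\pi ks$, so \eqref{svd} turns
\eqref{C} into
\[
  C(t;q,p)=\Bigl(re^{2\pi it},\ e^{\pi ikt}\bigl(\tfrac{\pi k}{b}\,p+ib\,q\bigr)\Bigr).
\]
Since $r$ and $b>0$ are smooth on $T^*S^{n-1}$, this formula extends $C$
smoothly to all of $T_k$. The identity for $C^*\alpha_k$ persists by
continuity.

The map $C$ sends $\{t\}\times\{|p|=s\}$ bijectively onto the set of points of
$\W$ with $z_0=r(s)e^{2\pi it}$. For $s>0$ this holds because $\Gamma$ is
bijective. For $s=0$ it holds because, by \eqref{axes}, that set is
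$\{(e^{2\pi it},ie^{\pi ikt}q) : |q|=1\}$. So $C$ is a bijection onto $\W-B$
with $\theta\circ C=e^{2\pi it}$. It pulls $\alpha_k\wedge(d\alpha_k)^{n-1}$
back to a volume form, and is therefore a diffeomorphism. This proves~(a).

For large $s$ we have $f=\pi k$, and \eqref{C} becomes
$\Gamma\bigl(r(s)e^{2\pi it},w\bigr)$. This proves~(b).

\subsection{The open book supports $\ker\alpha_k$}

By (a) the map $\theta$ is a fiber bundle, and Section~\ref{binding} provides
the required neighborhood of $B$. So $(B,\theta)$ is an open book. On $B$ we
have $\alpha_k=4\gamma$, which is condition (i) of Definition~\ref{adapted}.

On the part $0<r<1$ of a page, \eqref{normal} gives $\alpha_k=4m(r)\gamma$.
Hence
\[
  (d\alpha_k)^{n-1}
  =4^{n-1}(n-1)\,m^{n-2}m'\;dr\wedge\gamma\wedge(d\gamma)^{n-2}
\]
there, with $m>0$ and $m'<0$. This is a positive multiple of
$-dr\wedge\gamma\wedge(d\gamma)^{n-2}$. Since $-\partial_r$ points out of the
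page along $B$, we obtain (iii), and also (ii) for $r<1$. The set $r=1$ is the
image of the zero section, near which $C^*\alpha_k=4\pi k\,(dt+\lcan)$. So (ii)
holds there as well. This proves (c) and completes the proof of the
theorem.\qed

\end{document}
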